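\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\d{\mathrm d}\def\e{\mathrm e}\def\ii{\mathrm i}
\def\al{\alpha}\def\si{\sigma}\def\nn{\nabla}\def\pp{\partial}
\def\vv{\varepsilon}\def\DD{\Delta}\def\<{\langle}\def\>{\rangle}
\allowdisplaybreaks

\title{\bf Integration by Parts Formula and Sharp Heat Kernel Regularity for SDEs with Multiplicative L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal regularity, in the forward variable, of heat kernels of elliptic SDEs on $\R^d$ with smooth coefficients and multiplicative $\al$-stable noise. Every such kernel has $s$ derivatives in $L^1$ for $s<\al+\min\{\frac1d,\frac\al{d-2}\}$, and this exponent cannot be increased. The Driver-type integration by parts formula holds for all these equations if and only if $\al>1-\frac1d$. More generally, the threshold is $\frac n{n+1}$ for stable-like noises whose jumps are spread over subspaces of codimension $n$. For cylindrical noise with a coefficient that is constant near infinity, we also show that derivative estimates of all orders hold only in the diagonal case.
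\end{abstract}

\section{Introduction}

Let $X_t$ be a Markov process on $\R^d$ with semigroup $P_t$ and heat kernel $p_t(x,y)$. An identity of the form
\begin{equation}\label{IBP}
P_t(\nn_vf)=\E\{f(X_t)M_t^v\},\quad f\in C_b^1(\R^d),
\end{equation}
with an integrable weight $M_t^v$ expresses the differentiability of $p_t(x,y)$ in $y$. Driver \cite{D} found such a formula for Brownian motion on a compact manifold, and Wang \cite{W1} developed it for equations with Gaussian noise. In \cite{W2}, Wang proved \eqref{IBP} for SDEs whose noise is additive and contains a subordinate Brownian motion, and deduced estimates on $\nn_y\log p_t(x,y)$. The multiplicative case was left open there; see also the introduction of \cite{WXZ}. We treat this case for stable-like noises with an arbitrary distribution of jump directions. It turns out that the validity of \eqref{IBP} depends on both the index of the noise and the dimension.

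Let $d\ge2$, and consider the equation
\begin{equation}\label{SDE}
X_t=x+\int_0^tb(X_s)\,\d s+\int_0^t\si(X_{s-})\,\d Z_s,\quad t\ge0,
\end{equation}
where $Z$ is a L\'evy process on $\R^d$ with L\'evy measure $\nu$ and no Gaussian part. Fix $\al\in(0,2)$ and $n\in\{1,\dots,d-1\}$, and put $k=d-n$. Our assumptions are as follows.
\begin{enumerate}
\item[(H1)] $b$ is smooth, and its derivatives of every order $\ge1$ are bounded.
\item[(H2)] $\si\in C_b^\infty(\R^d;\R^{d\times d})$ is invertible at every point, and $\si^{-1}$ is bounded.
\item[(H3)] There is a finite measure $\mu$ on the set of linear isometries $\theta:\R^k\to\R^d$ such that
$$\nu(A)=\int\mu(\d\theta)\int_{\R^k}1_A(\theta z)\,\frac{\kappa(\theta,z)}{|z|^{k+\al}}\,\d z,$$
where $\kappa\ge0$ is measurable, is $C^1$ in $z\ne0$, and $\kappa+|z||\nn_z\kappa|$ is bounded. Moreover, for some $c>0$,
\begin{equation}\label{ND}
\int_{|z|\le r}\<z,e\>^2\,\nu(\d z)\ge cr^{2-\al},\quad r\in(0,1],\ |e|=1.
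\end{equation}
\end{enumerate}
Every non-degenerate $\al$-stable process, symmetric or not, satisfies (H3) with $n=d-1$. The basic example is the \emph{cylindrical} process, for which $\E\,\e^{\ii\<\xi,Z_t\>}=\exp[-t\sum_i|\xi_i|^\al]$. If $Z$ consists of independent rotationally invariant $\al$-stable blocks, each of dimension at least $k$, then (H3) holds with $n=d-k$. Exponential tempering is also allowed.

The obstacle to extending \cite{W2} lies in the large jumps. The weight in that paper is built from the inverse of the Jacobian $\nn X_t$. In \eqref{SDE}, a jump of size $z$ multiplies this Jacobian by $I+\nn(\si z)$, which may be singular when $z$ is large. The classical theorems on smooth densities \cite{Bi,BGJ,P,Ku} exclude this by assumption. Picard and Savona \cite{PS} allow large jumps that are themselves smoothing, and give examples in which large jumps concentrate mass. For a singular $\nu$, densities were obtained by Debussche and Fournier \cite{DF}, and constructed by the parametrix method in \cite{KRS,KKS}. For cylindrical noise, Kulczycki, Ryznar and Sztonyk \cite{KRS} showed that the density can be unbounded, and Chen, Hao and Zhang \cite{CHZ} proved Besov regularity of orders smaller than $\al$. The papers \cite{DF,KRS,KKS,CHZ} require much less smoothness of $b$ and $\si$ than we do. To our knowledge, however, the optimal order of regularity was unknown even for $C_b^\infty$ coefficients.

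To state the results, let $(\DD_j)_{j\ge0}$ be the usual Littlewood--Paley operators, with radial multipliers and $\sum_j\DD_j=I$. For a finite signed measure $g$, let $\|g\|_{B^0}$ be its total variation, and put
$$\|g\|_{B^s}=\|g\|_{B^0}+\sup_{j\ge0}2^{js}\|\DD_jg\|_1,\quad s>0.$$
Thus, for $s>0$, $B^s$ is the Besov space $B^s_{1,\infty}\subset L^1$. Set
$$\gamma=\min\Big\{\frac1{n+1},\frac\al{n-1}\Big\},$$
where the second entry is $\infty$ if $n=1$.

\begin{thm}\label{T1}
\begin{enumerate}
\item[$(1)$] Assume {\rm (H1)--(H3)}. For every $s\in(0,\al+\gamma)$ there is a constant $C$ such that
\begin{equation}\label{BS}
\sup_{x\in\R^d}\|p_t(x,\cdot)\|_{B^s}\le\frac C{(1\wedge t)^{s/\al}},\quad t>0.
\end{equation}
\item[$(2)$] For any $d,n,\al$ there is an equation satisfying {\rm (H1)--(H3)}, with $b=0$ and $Z$ symmetric $\al$-stable, for which the left side of \eqref{BS} is infinite for all $t>0$ and $s>\al+\gamma$. When $n=d-1$, one can take $Z$ cylindrical and $\si=I$ outside a ball.
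\end{enumerate}
\end{thm}

We have $\al+\gamma>1$ exactly when $\al>\frac n{n+1}$. This gives the range of validity of \eqref{IBP}, and the borderline case can also be decided.

\begin{thm}\label{T2}
\begin{enumerate}
\item[$(1)$] Assume {\rm (H1)--(H3)} with $\al>\frac n{n+1}$. Then $p_t(x,\cdot)\in W^{1,1}(\R^d)$, and \eqref{IBP} holds for all $t>0$ and $x,v\in\R^d$ with $M_t^v=-\nn_v\log p_t(x,\cdot)(X_t)$. For $1<q<2\wedge(\al+\gamma)$ there is a constant $C$ such that for all $t>0$, $x\in\R^d$ and $f\in C_b^1(\R^d)$,
\begin{gather*}
\int_{\R^d}|\nn\log p_t(x,\cdot)|^q(y)\,p_t(x,y)\,\d y\le\frac C{(1\wedge t)^{q/\al}},\\
|P_t(\nn f)|\le\frac C{(1\wedge t)^{1/\al}}\big(P_t|f|^{\frac q{q-1}}\big)^{\frac{q-1}q}.
\end{gather*}
\item[$(2)$] Let $\al\le\frac n{n+1}$. There are an equation of the type described in Theorem~$\ref{T1}(2)$, a vector $v$ and a ball $B$ such that, for every $t>0$ and $x\in B$, formula \eqref{IBP} holds with no integrable weight.
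\end{enumerate}
\end{thm}

Unlike \cite{W2}, we do not obtain a closed expression for the weight in terms of the noise. By part (2), no such expression can be valid for all $\al$.

The loss of smoothness is not confined to specially designed coefficients, as the cylindrical case shows.

\begin{thm}\label{T3}
Let $Z$ be cylindrical and $b\in C_b^\infty$. Assume {\rm (H2)}, and let $\si$ equal a constant matrix $\si_\infty$ outside a compact set. The following are equivalent.
\begin{enumerate}
\item[$(a)$] $\si_\infty^{-1}\si(y)$ is diagonal for every $y\in\R^d$.
\item[$(b)$] Estimate \eqref{BS} holds for every $s>0$.
\item[$(c)$] For some $x\in\R^d$ and $0<t_1<t_2$, we have $\sup_{t_1<t<t_2}\|p_t(x,\cdot)\|_{B^s}<\infty$ for every $s>0$.
\end{enumerate}
\end{thm}

The exponent $\al+\frac1d$ for cylindrical noise has a geometric origin. A jump moves the process along a line whose direction depends on the starting point. Such lines can have a caustic, namely a hypersurface that they all touch to order $d$. A jump then lands within distance $\rho$ of the caustic at rate $\rho^{1/d}$, and the small jumps need time $\rho^\al$ to carry the process away. The other entry in $\gamma$ comes from shearing by very long jumps. The main task is to show that no smooth family of lines is worse than these two.

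This is done in Section 2. The small jumps are handled in Section 3, and the three theorems are proved in Section 4. Throughout, $c$ and $C$ denote positive constants that may change from line to line. We often use that for $j\ge1$ and bounded $f$,
\begin{equation}\label{LP}
\DD_jf=\sum_{l=1}^d\pp_lF_l\quad\text{with}\quad\|\nn^mF_l\|_\infty\le C2^{(m-1)j}\|f\|_\infty,\quad m=0,1,2.
\end{equation}

\section{Integration by parts for one large jump}

Let $V\in C_b^\infty(\R^d;\R^{d\times k})$ satisfy $|V(x)z|\ge c_0|z|$ for some $c_0>0$, and let $\omega\in C^1(\R^k)$ be supported in $\{|z|\le2\}$. For $R\ge1$, define
$$T_Rf(x)=\int_{\R^k}\omega(z)f\big(x+RV(x)z\big)\,\d z.$$
No assumption is made on the singularities of the maps $x\mapsto x+RV(x)z$.

\begin{thm}\label{T21}
For every $\vv\in(0,1)$ there is a constant $C$ such that
\begin{equation}\label{key}
\Big|\int g\,T_R\DD_jf\,\d x\Big|\le C(R2^j)^\vv\big(R^{n-1}2^{i-j}\big)^{\frac1{n+1}}\big(\|g\|_1+2^{-i}\|\nn g\|_1\big)\|f\|_\infty
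\end{equation}
for all $i,j\ge0$, $R\ge1$, $g\in W^{1,1}(\R^d)$ and bounded measurable $f$. The constant depends on $V$ and $\omega$ only through $c_0$, $\|\omega\|_{C^1}$ and finitely many $C^m$ norms of $V$.
\end{thm}

We first treat one small cube in a slice transversal to the jumps.

\begin{lem}\label{L22}
Let $w\in C_b^\infty(\R^n;\R^{n\times k})$, $A\ge1$ and $\vv\in(0,1)$. Let $\delta\in(0,1]$ and $R\ge1$, and let $(F_\tau)_{\tau\in\R^k}$ be a measurable family in $C^2(\R^n)$ with $\|\nn^mF_\tau\|_\infty\le\delta^{1-m}$ for $m=0,1,2$. Then for every cube $Q\subset\R^n$ of side $\ell\le(\delta/R)^\vv$,
$$\frac1{R^k}\int_{|\tau|\le AR}\Big|\int_Q(\pp_1F_\tau)\big(u+w(u)\tau\big)\,\d u\Big|\,\d\tau\le C\beta|Q|,\qquad\beta:=\Big(\frac{R^{n-1}\delta}\ell\Big)^{\frac1{n+1}}.$$
Here $C$ depends only on $n,k,A,\vv$ and finitely many $C^m$ norms of $w$.
\end{lem}

\begin{proof}
Since $|\pp_1F_\tau|\le1$, we may assume $\beta\le\frac12$. Fix an integer $D\ge2/\vv$, and let $\tilde w$ be the Taylor polynomial of $w$ of degree $D$ at the center of $Q$. Replacing $w$ by $\tilde w$ changes the integrand by at most
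$$C\delta^{-1}R\ell^{D+1}\le C\delta/R\le C\beta.$$
So we may work with the polynomial maps $\Phi_\tau(u)=u+\tilde w(u)\tau$. Write $J_\tau=\det\nn\Phi_\tau$.

(a) \emph{The region $|J_\tau|\le\beta^n$.} Fix $u\in Q$ and a unit vector $e\in\R^k$. Then
$$J_{re}(u)=\prod_{l=1}^n(1+r\lambda_l),$$
where the $\lambda_l$ are the complex eigenvalues of $\nn(\tilde we)(u)$. If $0\le r\le AR$ and $|J_{re}(u)|\le\beta^n$, then $|1+r\lambda_l|\le\beta$ for some $l$. This forces $|\lambda_l|\ge(2AR)^{-1}$, and confines $r$ to an interval of length at most $2\beta/|\lambda_l|\le4AR\beta$. In polar coordinates we get
$$\big|\{\tau:|\tau|\le AR,\ |J_\tau(u)|\le\beta^n\}\big|\le CR^k\beta.$$
By Fubini's theorem, this region contributes at most $C\beta|Q|$.

(b) \emph{The region $|J_\tau|>\beta^n$.} Fix $\tau$ with $|\tau|\le AR$, and let $Q'=Q\cap\{|J_\tau|>\beta^n\}$. The area formula gives
$$\int_{Q'}(\pp_1F_\tau)\circ\Phi_\tau\,\d u=\int_{\R^n}H\,\pp_1F_\tau\,\d y,\qquad H(y):=\sum_{u\in Q',\ \Phi_\tau(u)=y}\frac1{|J_\tau(u)|}.$$
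By B\'ezout's inequality, $n$ polynomial equations of degree at most $D$ in $n$ unknowns have at most $D^n$ non-degenerate solutions. Hence $0\le H\le D^n\beta^{-n}$. Since $|\nn\tilde w|\le C$ on $Q$, the support of $H$ has diameter at most $CR\ell$.

For $h>0$, the inequality $H(y)>h$ says that there exist at most $D^n$ distinct points of $Q'$ which are mapped to $y$ and over which the sum of $|J_\tau|^{-1}$ exceeds $h$. This is a first-order formula over the reals, depending only on $n$ and $D$. Its free variables are $y,h,\beta$, the coefficients of $\Phi_\tau$ and the parameters of $Q$. By the Tarski--Seidenberg theorem (see \cite{BCR}), it is equivalent to a fixed finite Boolean combination of polynomial inequalities in these variables. Consequently, $\{H>h\}$ meets each line in at most $N=N(n,D)$ intervals or points.

On each such interval in the direction $e_1$, the integral of $\pp_1F_\tau$ is at most $2\delta$ in absolute value. Therefore
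$$\Big|\int H\,\pp_1F_\tau\,\d y\Big|\le\int_0^{D^n\beta^{-n}}\Big|\int_{\{H>h\}}\pp_1F_\tau\,\d y\Big|\,\d h\le C\beta^{-n}\delta(R\ell)^{n-1}=C\beta|Q|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T21}]
The case $j=0$ is trivial. Let $j\ge1$ and $\|f\|_\infty\le1$. By density we may take $g\in C_c^1(\R^d)$.

(a) \emph{Slicing.} The values of $V$ lie in a compact set of $d\times k$ matrices of rank $k$. For each such matrix, a generic rotation of $\R^d$ makes all its $k\times k$ minors non-zero. Take a corresponding finite smooth partition of unity $\{\zeta\}$ on this compact set, and replace $g$ by $g\,\zeta(V)$. After a rotation, we may then assume that all $k\times k$ minors of $V$ are bounded away from zero on the support of $g$.

By \eqref{LP} and a permutation of coordinates, it suffices to estimate $\int g\,T_R\pp_1F\,\d x$, where $\|\nn^mF\|_\infty\le\delta^{1-m}$ for $m=0,1,2$ and $\delta=2^{-j}$. Write $x=(u,a)\in\R^n\times\R^k$. Since $n\ge1$, the derivative $\pp_1$ acts on $u$. Let $V'$ consist of the first $n$ rows of $V$, and $V''$ of the last $k$ rows. Using a cutoff function of $\det V''$, choose $w\in C_b^\infty$ equal to $V'(V'')^{-1}$ on the support of $g$. The substitution $\tau=RV''(x)z$ gives, for some constant $A$,
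\begin{equation}\label{slice}
\int g\,T_R\pp_1F\,\d x=\int_{\R^k}\d a\int_{|\tau|\le AR}\frac{\d\tau}{R^k}\int_{\R^n}G(u,a,\tau)\,(\pp_1F)\big(u+w(u,a)\tau,\,a+\tau\big)\,\d u,
\end{equation}
where $G=g\,\omega\big(R^{-1}(V'')^{-1}\tau\big)|\det V''|^{-1}$. Uniformly in $\tau$ and $R$,
$$|G|\le C|g|,\qquad|\nn_uG|\le C(|g|+|\nn g|).$$

(b) \emph{Decomposition into cubes.} Let $m_0$ be the least integer with $2^{m_0}\ge2^i(R2^j)^\vv$, and let $\mathcal D_m$ be the family of dyadic cubes of side $2^{-m}$ in $\R^n$. In $L^1(\R^n)$ we have
$$G(\cdot,a,\tau)=\sum_{m\ge m_0}\sum_{Q\in\mathcal D_m}c_Q(a,\tau)1_Q.$$
For $m=m_0$, the coefficient $c_Q$ is the mean of $G$ over $Q$. For $m>m_0$, it is the mean over $Q$ minus the mean over the parent of $Q$. By the Poincar\'e inequality on the parent cube,
$$\int_{\R^k}\sum_{Q\in\mathcal D_m}|Q|\sup_\tau|c_Q(a,\tau)|\,\d a\le
\begin{cases}C\|g\|_1,&m=m_0,\\ C2^{-m}(\|g\|_1+\|\nn g\|_1),&m>m_0.\end{cases}$$
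For fixed $a$, apply Lemma \ref{L22} to each cube, with $w(\cdot,a)$ and $F_\tau=F(\cdot,a+\tau)$. The absolute value of \eqref{slice} is then at most
$$C\big(R^{n-1}2^{m_0-j}\big)^{\frac1{n+1}}\Big\{\|g\|_1+\sum_{m>m_0}2^{-m+\frac{m-m_0}{n+1}}\big(\|g\|_1+\|\nn g\|_1\big)\Big\}.$$
The numerical series is at most $C2^{-m_0}\le C2^{-i}$, and \eqref{key} follows.
\end{proof}

\paragraph{Remark 2.1.} The idea of replacing a smooth map by Taylor polynomials on small cubes, in order to use semialgebraic complexity bounds, is due to Yomdin \cite{Y}. B\'ezout's inequality was combined with the polynomial dependence of the Jacobian on the line parameter by Katz and Rogers \cite{KR}, in their proof of the polynomial Wolff axioms.

\section{Smoothing by small jumps}

Assume (H1)--(H3). Choose $r_0\in(0,1]$ such that $\|\nn(\si z)\|_\infty\le\frac12$ for $|z|\le r_0$. Let $\chi$ be a smooth non-increasing function equal to $1$ on $[0,r_0/2]$ and to $0$ on $[r_0,\infty)$. Put
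$$\nu_0=\chi(|z|)\nu,\quad\nu_1=\nu-\nu_0,\quad\lambda=\nu_1(\R^d),\quad Kf(x)=\int f(x+\si(x)z)\,\nu_1(\d z).$$
Write $Z=Z^0+Z^1$, where $Z^1$ is compound Poisson with L\'evy measure $\nu_1$ and is independent of $Z^0$. A linear drift of $Z^0$ can be absorbed into $b$ without affecting (H1). So we may assume that $Z^0$ is a martingale if $\al\ge1$, and is the sum of its jumps if $\al<1$.

Let $Y_t(x)$ solve \eqref{SDE} with $Z^0$ in place of $Z$, and let $Q_t$ be its semigroup. A star denotes the adjoint action on measures. Conditioning on the jump times of $Z^1$ gives
\begin{equation}\label{Dyson}
P_t^*=\e^{-\lambda t}\sum_{m=0}^\infty\int_{\substack{t_0+\dots+t_m=t\\ t_0,\dots,t_m>0}}Q_{t_m}^*K^*\cdots Q_{t_1}^*K^*Q_{t_0}^*\,\d t_1\cdots\d t_m,
\end{equation}
where the term $m=0$ is $Q_t^*$.

The jumps of $Z^0$ are bounded, and so are the matrices $(I+\nn(\si z))^{-1}$ for $|z|\le r_0$. By the standard theory of stochastic flows \cite[Chapter 3]{Ku}, $Y_t(\cdot)$ is therefore a.s.\ smooth with invertible Jacobian, and
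\begin{equation}\label{flow}
\sup_{x\in\R^d,\ t\le1}\E\big\{|\nn^mY_t(x)|^q+|(\nn Y_t(x))^{-1}|^q\big\}<\infty,\quad m,q\ge1.
\end{equation}

\begin{lem}\label{L31}
For $0\le s'\le s$ there is a constant $C$ such that
$$\|Q_t^*g\|_{B^s}\le Ct^{-(s-s')/\al}\|g\|_{B^{s'}},\quad t\in(0,1].$$
\end{lem}

\begin{proof}
(a) We first show that for some $\eta>0$,
\begin{equation}\label{gain}
\|Q_t\DD_jf\|_\infty\le C(t^{1/\al}2^j)^{-\eta}\|f\|_\infty,\quad t\in(0,1],\ j\ge0.
\end{equation}
We use the freezing argument of \cite{FP,DF}. Let $\|f\|_\infty\le1$, $j\ge1$ and $0<\rho\le r_0/2$. Put $h=\rho^\al$, $\vv=\al/6$ and $\ell=\rho^{1-\vv}$. Let $x_r$ solve $\dot x_r=b(x_r)$ with $x_0=x$.

Let $\bar Z$ be $Z^0$ with all jumps larger than $\ell$ removed, and let $\bar Y$ be the solution driven by $\bar Z$. By (H3), $\bar Z=Z^0$ on $[0,h]$ outside an event of probability at most $Ch\ell^{-\al}=C\rho^{\vv\al}$. Write $\bar Z_r=N_r+ar$ with $N$ a martingale. Then $\E|N_h|^2\le Ch\ell^{2-\al}\le C\ell^2$. Also $|a|\le C\ell^{1-\al}$ if $\al\ne1$, and $|a|\le C\log(2/\ell)$ if $\al=1$, so that $h|a|\le C\ell$ in all cases. The inequalities of Doob and Gronwall yield $\E\sup_{r\le h}|\bar Y_r-x_r|^2\le C\ell^2$. Since $b$ and $\si$ are Lipschitz,
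$$\E\Big|\bar Y_h-x_h-\int_0^h\si(x_r)\,\d\bar Z_r\Big|\le C(h\ell+\ell^2)\le C\rho^{1+\vv}.$$
With $G=x_h+\int_0^h\si(x_r)\,\d Z_r^0$, it follows that
$$|Q_h\DD_jf(x)-\E\,\DD_jf(G)|\le C(\rho^{\vv\al}+2^j\rho^{1+\vv}).$$

Let $G'$ be the contribution to $G$ of the compensated jumps of size at most $\rho$. It is independent of $G-G'$. The variable $G'/\rho$ is centered and infinitely divisible, and its L\'evy measure has uniformly bounded support and second moment. By \eqref{ND} and (H2), its characteristic function $\phi$ satisfies
$$|\nn^m\phi(\xi)|\le C_m(1+|\xi|)^m\exp\big[-c(|\xi|^2\wedge|\xi|^\al)\big],\quad m\ge0.$$
Thus the densities of $G'/\rho$ form a bounded set of Schwartz functions. By \eqref{LP}, we get $|\E\,\DD_jf(G)|\le C(2^j\rho)^{-1}$. Since $Q_t=Q_{t-h}Q_h$ for $h\le t$,
$$\|Q_t\DD_jf\|_\infty\le C\big\{(2^j\rho)^{-1}+\rho^{\vv\al}+2^j\rho^{1+\vv}\big\},\quad\rho\le t^{1/\al}\wedge\frac{r_0}2.$$
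Estimate \eqref{gain} is trivial when $\Lambda:=t^{1/\al}2^j$ is bounded. For large $\Lambda$, take $\rho=2^{-j}\Lambda^\eta\le\Lambda^{\eta-1}$. If $\eta$ is small, each of the three terms is at most $\Lambda^{-\eta}$.

(b) By duality, \eqref{gain} gives
\begin{equation}\label{gain2}
\|\DD_jQ_t^*g\|_1\le C(t^{1/\al}2^j)^{-a}\|g\|_{B^0},\quad0\le a\le\eta.
\end{equation}
This proves the lemma for $s'=0$ and $s\le\eta$.

Next, use $(\nn f)(Y_t)=\{(\nn Y_t)^{-1}\}^{\mathsf T}\nn(f\circ Y_t)$ and integrate by parts $m$ times in $x$. By \eqref{flow},
$$\Big|\int g\,Q_t(\nn^mf)\,\d x\Big|\le C_m\|g\|_{W^{m,1}}\|f\|_\infty,\quad f\in C_b^\infty(\R^d).$$
This holds first for $g\in C_c^\infty$, and then for $g\in W^{m,1}$. Hence
$$\|\DD_jQ_t^*\DD_ig\|_1\le C_m2^{-m(j-i)^+}\|\DD_ig\|_1\quad\text{for every }m.$$
Taking the geometric mean with \eqref{gain2}, we obtain for every $m$ and $0\le a\le\eta/2$ that
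$$\|\DD_jQ_t^*\DD_ig\|_1\le C_m2^{-m(j-i)^+}(t^{1/\al}2^j)^{-a}\|\DD_ig\|_1.$$
Summing over $i$ with $m>s'$ proves the lemma for $s'>0$ and $s-s'\le\eta/2$. The general case follows by writing $Q_t^*=(Q_{t/l}^*)^l$ with $l$ large.
\end{proof}

\begin{lem}\label{L32}
Let $s_0\in(0,\infty]$. Suppose that for each $s\in(0,s_0)$ there is $r\in[0,s]$ with $s-r<\al$ such that $K^*:B^s\to B^r$ is bounded. Then $P_t$ has a density, and \eqref{BS} holds for all $s\in(0,s_0)$.
\end{lem}

\begin{proof}
Let $t\le1$ and $0\le s'<s<s_0$, with $\beta':=(s-s')/\al<1$. Put $\beta=(s-r)/\al<1$. By Lemma \ref{L31}, the norm of $Q_t^*K^*$ on $B^s$ is at most $Ct^{-\beta}$. So the $m$-th term of \eqref{Dyson}, as an operator from $B^{s'}$ to $B^s$, has norm at most
$$C^{m+1}\frac{\Gamma(1-\beta)^m\,\Gamma(1-\beta')}{\Gamma(m(1-\beta)+1-\beta')}\,t^{m(1-\beta)-\beta'}.$$
Summation gives $\|P_t^*g\|_{B^s}\le Ct^{-(s-s')/\al}\|g\|_{B^{s'}}$. Composing finitely many such estimates, starting from $\delta_x\in B^0$, proves \eqref{BS} for $t\le1$. Finally, the left side of \eqref{BS} is non-increasing in $t$, because $p_{t+h}(x,\cdot)$ is an average of the functions $p_t(z,\cdot)$.
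\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{T1}$(1)$]
Let $R$ run over $1,2,4,\dots$. Since $1-\chi(r)=\sum_R\{\chi(\frac r{2R})-\chi(\frac rR)\}$, (H3) gives
$$K=\sum_RR^{-\al}\int T_{R,\theta}\,\mu(\d\theta).$$
Here $T_{R,\theta}$ is the operator of Section 2 with
$$V=\si\theta,\qquad\omega(z)=\kappa(\theta,Rz)\{\chi(|z|/2)-\chi(|z|)\}|z|^{-k-\al}.$$
The hypotheses of Theorem \ref{T21} hold uniformly in $R$ and $\theta$.

Let $s>0$ and $0<\gamma'<s\wedge\gamma$. Use \eqref{key} when $R^{n-1}2^{i-j}\le1$, and the boundedness of $T_{R,\theta}^*$ on measures otherwise. This gives
$$\|\DD_jT_{R,\theta}^*\DD_ig\|_1\le C(R2^j)^\vv\big(R^{n-1}2^{i-j}\big)^{\gamma'}2^{-is}\|g\|_{B^s}.$$
The sum over $i$ converges because $\gamma'<s$. The sum over $R$ with weights $R^{-\al}$ converges for small $\vv$, because $(n-1)\gamma'<\al$. Thus $\|\DD_jK^*g\|_1\le C2^{-(\gamma'-\vv)j}\|g\|_{B^s}$, and so
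$$K^*:B^s\to B^r\ \text{ is bounded whenever }\ 0\le r<s\wedge\gamma.$$
If $s<\al+\gamma$, we can choose such an $r$ with $s-r<\al$. Lemma \ref{L32} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}$(1)$]
Fix $s$ with $q<s<2\wedge(\al+\gamma)$. Write $p=p_t(x,\cdot)$ and $\rho=(1\wedge t)^{1/\al}$, and let $|v|=1$. By \eqref{BS},
$$\|\DD_jp\|_1\le C\min\{1,(\rho2^j)^{-s}\}.$$
Hence $p\in W^{1,1}$ and $\|\nn p\|_1\le C/\rho$. Moreover, $R_h:=p(\cdot+hv)-p-h\nn_vp$ satisfies
$$\|R_h\|_1\le C\sum_j\min\{|h|2^j,h^24^j\}\|\DD_jp\|_1\le C\min\{|h|/\rho,(|h|/\rho)^s\}.$$
Therefore $G:=\sum_{h\in\pm2^{\mathbb Z}}|h|^{-q}|R_h|$ satisfies $\|G\|_1\le C\rho^{-q}$.

We now argue as in Glaeser's inequality \cite{Gl}. Since $p(\cdot+hv)\ge0$ for both signs of $h$, almost everywhere we have
$$|\nn_vp|\le h^{-1}p+h^{q-1}G,\quad h\in2^{\mathbb Z}.$$
Optimizing in $h$ gives $|\nn_vp|^q\le Cp^{q-1}G$. In particular, $\nn_vp=0$ a.e.\ on $\{p=0\}$, and $\nn_v\log p:=1_{\{p>0\}}\nn_vp/p$ satisfies the first estimate. Finally,
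$$P_t(\nn_vf)(x)=-\int f\,(\nn_v\log p)\,p\,\d y.$$
This is \eqref{IBP}, and H\"older's inequality gives the second estimate.
\end{proof}

We next construct the counterexamples. It suffices to treat $n=d-1$ with cylindrical noise. Indeed, for general $n$, let $Z$ be the sum of $n+1$ independent rotationally invariant $\al$-stable processes on the $k$-dimensional subspaces
$${\rm span}\{e_i,e_{n+2},\dots,e_d\},\quad1\le i\le n+1.$$
Then (H3) holds, and the first $n+1$ coordinates of $Z$ form a cylindrical process. Given an example $\tilde\si$ on $\R^{n+1}$, take $\si(x)={\rm diag}(\tilde\si(x_1,\dots,x_{n+1}),I)$. The heat kernel for $\tilde\si$ is a marginal of that for $\si$. Both \eqref{IBP} and bounds in $B^s$ pass to marginals, the latter by the description of $B^s$ through finite differences.

So let $Z$ be cylindrical and $b=0$. Let $V$ be a smooth vector field near a point $x_0$, with first component $V_1>0$. For small $a>0$, put $B=B(x_0,a)$ and $U=\overline{B(x_0,2a)}$. Choose a smooth function $0\le\zeta\le1$ supported in $U$ and equal to $1$ on $B$, and set
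\begin{equation}\label{sig}
\si=I+\zeta\,(V-e_1)e_1^{\mathsf T}.
\end{equation}
Since $\det\si=1+\zeta(V_1-1)>0$, (H2) holds. Also $\si e_1=V$ on $B$. The generator is
$$Lf(y)=c_\al\sum_{i=1}^d{\rm p.v.}\int_\R\big\{f(y+r\si(y)e_i)-f(y)\big\}\frac{\d r}{|r|^{1+\al}}.$$

Let $\psi(y)=(1-|y-x_0|^2/a^2)_+^3$. The function $L\psi$ is continuous, and is non-negative outside $B$. It is positive at each $y\in\pp B$, since one of the lines $y+\R\si(y)e_i$ enters $B$. Hence $L\psi\ge-C\psi$, and
\begin{equation}\label{stay}
\P(X_t(x)\in B)\ge P_t\psi(x)\ge\e^{-Ct}\psi(x)>0,\quad x\in B,\ t\ge0.
\end{equation}
We use two choices of $V$.

\paragraph{A caustic.} Define non-zero numbers $c_i$ by the partial fraction expansion
$$\frac{r^{d-1}}{\prod_{i=1}^d(1+ir)}=\sum_{i=1}^d\frac{ic_i}{1+ir}.$$
Put
$$F(y)=\sum_{i=1}^dc_i\log y_i,\qquad\varphi(r)=\sum_{i=1}^dc_i\log(1+ir).$$
The displayed rational function is $\varphi'$. So $\varphi(r)=O(|r|^d)$ as $r\to0$, and $\varphi'(1)>0$.

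Let $x_0=(2,3,\dots,d+1)$ and $y_0=(1,\dots,1)$. Since $F(x_0)=\varphi(1)$, the equation $\varphi(\bar r(u))=F(u)$ defines a smooth function $\bar r$ near $x_0$ with $\bar r(x_0)=1$. Set
$$w_i(u)=\frac{u_i}{1+i\bar r(u)},\qquad V_i(u)=iw_i(u).$$
Then $F(w(u))=0$ and $w(x_0)=y_0$. The $i$-th coordinate of $u+rV(u)$ is $w_i(u)\{1+i(r+\bar r(u))\}$, so that
$$F(u+rV(u))=\varphi(r+\bar r(u)).$$
Take $a\le\frac14$ and $\delta_0$ small. Then for $u\in B$, $\delta\le\delta_0$ and $|r+\bar r(u)|\le\delta^{1/d}$,
\begin{equation}\label{land}
r\in[-2,-\tfrac12],\qquad u+rV(u)\in B(y_0,\tfrac18),\qquad|F(u+rV(u))|\le C_0\delta.
\end{equation}
Let $O=B(y_0,\frac14)$. On $O$, the derivative $\pp_dF=c_d/y_d$ is bounded away from zero. Points of $O$ and points of $U$ differ by at least $\frac14$ in every coordinate.

\paragraph{A shear.} Let $d\ge3$, and write $y=(y_1,y')$. Let $N$ be the nilpotent map $(v_1,\dots,v_{d-1})\mapsto(v_2,\dots,v_{d-1},0)$ on $\R^{d-1}$. Put
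$$v(y)=(I+y_1N)^{-1}y',\qquad V(y)=(1,Nv(y)).$$
Then $v(y+rV(y))=v(y)$ for all $r$. The component $v_1(y)$ is affine in $y_d$, with slope $(-y_1)^{d-2}$. Take $v^0=(0,\dots,0,1)$ and $x_0=(0,v^0)$, and choose $a$ so small that $|v-v^0|<\frac14$ on $U$.

\begin{proof}[Proof of Theorem \ref{T1}$(2)$]
Define $\si$ by \eqref{sig}, using the caustic if $\gamma=\frac1d$ and the shear otherwise. For small $\rho>0$ we construct $f_\rho\in C_c^\infty(\R^d)$, $0\le f_\rho\le1$, with the following properties.
\begin{enumerate}
\item[(i)] Each point of ${\rm supp}f_\rho$ differs from each point of $U$ in at least two coordinates.
\item[(ii)] ${\rm supp}f_\rho$ meets each line parallel to $e_d$ in a set of length at most $C\rho$.
\item[(iii)] $\int_\R f_\rho(u+rV(u))|r|^{-1-\al}\,\d r\ge c\rho^\gamma$ for all $u\in B$.
\end{enumerate}

For the caustic, let $f_\rho(y)=\zeta_1(y)\zeta_2(F(y)/\rho)$. Here the cutoff $\zeta_1\in C_c^\infty(O)$ equals $1$ on $B(y_0,\frac18)$, and $\zeta_2\in C_c^\infty(\R)$ equals $1$ on $[-C_0,C_0]$. Then (i)--(iii) follow from \eqref{land} and the properties of $O$.

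For the shear, let $R=\rho^{-1/(d-2)}$ and $f_\rho(y)=\zeta_1(y_1/R)\zeta_2(v(y))$. Here $\zeta_1\in C_c^\infty((1,4))$ equals $1$ on $[2,3]$, and $\zeta_2\in C_c^\infty(B(v^0,\frac12))$ equals $1$ on $B(v^0,\frac14)$. On the support of $f_\rho$ we have $y_1\ge R$ and $y_{d-1}=v_{d-2}+y_1v_{d-1}\ge R/2-1$, which gives (i). The slope of $v_1$ gives (ii). The integral in (iii) is at least $cR^{-\al}=c\rho^\gamma$.

Let $\mathcal A$ be the generator of $Z$. Outside $U$ we have $Lf_\rho=\mathcal Af_\rho$. On $U$, property (i) gives $\mathcal Af_\rho=0$ and $Lf_\rho\ge0$. Together with (iii), this yields
\begin{equation}\label{sub}
Lf_\rho\ge\mathcal Af_\rho+c\rho^\gamma1_B.
\end{equation}

Suppose that $\sup_x\|p_T(x,\cdot)\|_{B^s}<\infty$ for some $T>0$ and $s>\al+\gamma$. We may assume $s<\al+1$, and the same bound holds for all $t\ge T$. By (ii), $\|\DD_jf_\rho\|_\infty\le C\min\{1,2^j\rho\}$. By Bernstein's inequality, $\|\mathcal A\DD_jf_\rho\|_\infty\le C2^{j\al}\|\DD_jf_\rho\|_\infty$. Hence, for $t\ge T$,
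$$|P_tf_\rho|+|P_t\mathcal Af_\rho|\le C\sum_j2^{j(\al-s)}\min\{1,2^j\rho\}\le C\rho^{s-\al}.$$
Dynkin's formula, \eqref{stay} and \eqref{sub} now give
$$c\rho^\gamma\le P_{T+1}f_\rho(x_0)-P_Tf_\rho(x_0)-\int_T^{T+1}P_t\mathcal Af_\rho(x_0)\,\d t\le C\rho^{s-\al}.$$
This is impossible for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}$(2)$]
Let $\al\le1-\frac1d$, and use the caustic. Fix $t>0$ and $x\in B$, and let
$$A_\rho=\{y\in O:|F(y)|<\rho\}.$$
If \eqref{IBP} holds for $v=e_d$ with an integrable weight, then $\pp_dp_t(x,\cdot)$ is a finite measure. In that case ${\rm ess\,sup}_{y_d}\,p_t(x,y)$ is integrable in $(y_1,\dots,y_{d-1})$, and so
\begin{equation}\label{BV}
\P(X_t\in A_\rho)\le C\rho.
\end{equation}
We show that \eqref{BV} fails.

For $y\in O$, let $k_\tau(y,\cdot)$ be the density at time $\tau$ of $y+Z$ killed on entering $U$. The density $g_\tau$ of $Z_\tau$ is a product of one-dimensional stable densities, so it is comparable to $\prod_i\tau(\tau^{1/\al}+|z_i|)^{-1-\al}$. Since $O$ and $U$ are separated in every coordinate, the strong Markov property gives
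$$k_\tau(y,y')\ge g_\tau(y'-y)-\sup_{\tau'\le\tau,\ z\in U}g_{\tau'}(y'-z)\ge g_\tau(y'-y)-C$$
for $y,y'\in O$ and $\tau\le1$.

Put $\delta=\tau^{1/\al}$. Let $y\in B(y_0,\frac18)$ satisfy $|F(y)|\le C_0\delta$, and let $\rho\le\delta\le\delta_1$, where $\delta_1\le\delta_0\wedge t^{1/\al}$ is small. Since $|\pp_dF|\ge c$ and $|\nn F|\le C$ on $O$, there is a constant $M$ such that $|A_\rho\cap B(y,M\delta)|\ge c\rho\delta^{d-1}$. On $B(y,M\delta)$ we have $k_\tau(y,\cdot)\ge c\delta^{-d}$. Thus
\begin{equation}\label{kill}
\int_{A_\rho}k_\tau(y,y')\,\d y'\ge c\rho/\delta.
\end{equation}

Consider the paths that leave $B$ at some time $t-\tau$ by a jump of the first coordinate of $Z$, land in $O$, and then avoid $U$ until time $t$. Each path has at most one such jump, and after it $X$ has the same increments as $Z$. By the compensation formula and the strong Markov property, combined with \eqref{stay}, \eqref{land} and \eqref{kill},
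\begin{align*}
\P(X_t\in A_\rho)&\ge c\int_{\rho^\al}^{\delta_1^\al}\d\tau\int_Bp_{t-\tau}(x,u)\,\d u\int_{|r+\bar r(u)|\le\delta^{1/d}}\d r\int_{A_\rho}k_\tau(u+rV(u),y')\,\d y'\\
&\ge c\rho\int_\rho^{\delta_1}\delta^{\al+\frac1d-2}\,\d\delta.
\end{align*}
Since $\al+\frac1d\le1$, the last integral diverges as $\rho\to0$. This contradicts \eqref{BV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose $(a)$ holds. Then $\si e_i=a_i\si_\infty e_i$, where $a_i\in C_b^\infty$ and $\inf a_i>0$. With $\omega(r)=c_\al(1-\chi(|r|))|r|^{-1-\al}$,
$$Kf(x)=\sum_{i=1}^d\int_\R\frac1{a_i(x)}\,\omega\Big(\frac r{a_i(x)}\Big)f(x+r\si_\infty e_i)\,\d r.$$
Every $C^m$ norm in $x$ of the factor in front of $f$ is $O((1+|r|)^{-1-\al})$. So $K^*$ is bounded on every $B^s$, and Lemma \ref{L32} gives $(b)$. Clearly $(b)$ implies $(c)$. We now assume that $(c)$ holds and $(a)$ fails, and derive a contradiction.

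Take $0\le\phi\in C_c^\infty((t_1,t_2))$ with $\int\phi=1$, and put
$$g=\int\phi(t)p_t(x,\cdot)\,\d t,\qquad g_1=\int\phi'(t)p_t(x,\cdot)\,\d t.$$
By $(c)$, both functions belong to $W^{m,1}$ for every $m$, and hence to $C_b^\infty$. If $L$ is the generator of \eqref{SDE}, Dynkin's formula gives
\begin{equation}\label{FPE}
\int g\,Lf\,\d y=-\int g_1f\,\d y,\quad f\in C_b^2(\R^d).
\end{equation}

(1) \emph{The function $g$ is strictly positive.} The densities $p_t(x,\cdot)$ are uniformly bounded for $t\in(t_1,t_2)$, and $|\phi'|^2\le C\phi$. So the Cauchy--Schwarz inequality gives $|g_1|\le C\sqrt g$.

For $|z|\le r_0$, let $\Psi_z$ be the inverse of the diffeomorphism $y\mapsto y+\si(y)z$. Test \eqref{FPE} with $f\ge0$ and drop the non-negative term $\int gKf\,\d y$. We obtain the pointwise inequality
$$-{\rm div}(bg)+{\rm p.v.}\int\big\{(g\circ\Psi_z)\det\nn\Psi_z-g\big\}\,\nu_0(\d z)\le\lambda g-g_1.$$
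If $g(y)=0$, then $\nn g(y)=0$ and $g_1(y)=0$. Hence $g(\Psi_{re_i}(y))=0$ for all $i$ and all $|r|<r_0/2$. The map
$$(r_1,\dots,r_d)\mapsto\Psi_{r_de_d}\circ\dots\circ\Psi_{r_1e_1}(y)$$
has the invertible differential $-\si(y)$ at the origin. So $\{g=0\}$ is open as well as closed, and is therefore empty.

(2) \emph{Choice of a direction.} As $(a)$ fails, some $\si(y)e_i$ is not parallel to $\si_\infty e_i$. Then $\<\xi,\si(\cdot)e_i\>$ changes sign for all $\xi$ in a non-empty open cone. By the parametric form of Sard's theorem, we can choose a unit vector $\xi$ in this cone such that, for every $l$, $\<\xi,\si_\infty e_l\>\ne0$ and zero is a regular value of $\<\xi,\si(\cdot)e_l\>$.

Put $h_l=\pm\<\xi,\si e_l\>$, with the sign chosen so that $h_l>0$ near infinity. The sets $H_l=\{h_l=0\}$ are compact hypersurfaces, and not all of them are empty. Let
$$r_*=\max\Big\{\<\xi,y\>:y\in\bigcup_lH_l\Big\},\qquad H_l^*=H_l\cap\{\<\xi,y\>=r_*\}.$$
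All $h_l$ are positive on $\{\<\xi,y\>>r_*\}$. At each point of $H_l^*$, the gradient $\nn h_l$ is therefore a positive multiple of $\xi$.

Consider
$$m(r)=\int_{\<\xi,y\>=r}g\sum_l|h_l|^\al,$$
where the integral is with respect to surface measure. Taking $f(y)=\e^{\ii\tau\<\xi,y\>}$ in \eqref{FPE} gives
$$|\tau|^\al\int_\R\e^{\ii\tau r}m(r)\,\d r=\int\big(g_1+\ii\tau\<\xi,b\>g\big)\e^{\ii\tau\<\xi,y\>}\,\d y.$$
The right side decays faster than any power of $|\tau|$. Hence $m$ agrees a.e.\ with a smooth function on $\R$.

(3) \emph{The case $\al\ne1$.} Let $N=d+2$ and $c_N=\al(\al-1)\cdots(\al-N+1)\ne0$. For $r>r_*$ we may differentiate $m$ under the integral sign. At points with $\<\xi,y\>>r_*$ in a small neighborhood of $H_l^*$, step (1) gives
$$c_N^{-1}\nn_\xi^N(gh_l^\al)=g\,(\nn_\xi h_l)^Nh_l^{\al-N}+O(h_l^{\al-N+1})\ge c\,h_l^{\al-N}.$$
On the rest of the half-space $\{\<\xi,y\>>r_*\}$, the function $h_l$ is bounded away from zero. Since $g\in W^{N+1,1}$, that part makes a bounded contribution to $m^{(N)}$.

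Choose $l$ and $y_*\in H_l^*$. Since $h_l(y)\le C|y-y_*|$, we conclude that
$$c_N^{-1}m^{(N)}(r)\ge c(r-r_*)^{\al-N+d-1}-C\to\infty\quad\text{as }r\downarrow r_*.$$
This contradicts the smoothness of $m$.

(4) \emph{The case $\al=1$.} We have $|h_l|=h_l+2h_l^-$, and $gh_l$ belongs to every $W^{j,1}$. So the continuous function
$$m_-(r)=\int_{\<\xi,y\>=r}g\sum_lh_l^-$$
is smooth. It vanishes for $r>r_*$, and hence vanishes to infinite order at $r_*$. On the other hand, if $y_*\in H_l^*$ and $\vv$ is small, then $h_l\le-c\vv$ on the disc of radius $\vv$ about $y_*-\vv\xi$ in the hyperplane $\{\<\xi,y\>=r_*-\vv\}$. By step (1), $m_-(r_*-\vv)\ge c\vv^d$, which is again a contradiction.
\end{proof}

\end{document}
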